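\documentclass[11pt,reqno,twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\zz}{z^{\pm1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ph}[5]{\,{}_{#1}\varphi_{#2}\!\left(\genfrac{}{}{0pt}{}{#3}{#4}\,;#5\right)}
\numberwithin{equation}{section}

\begin{document}

\title{Bilinear summation formulas from a first order difference relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt obtained two bilinear summation formulas for Al-Salam--Chihara polynomials in bases $q$ and $q^{-1}$ from the spectral analysis of a tensor product of representations of $U_q(\mathfrak{su}(1,1))$. We give a short proof of both formulas that uses no representation theory. The Askey--Wilson divided difference operator acts by a two-term relation on the product of a continuous dual $q$-Hahn polynomial and a little $q$-Jacobi function. Integration by parts then gives all Askey--Wilson coefficients of this product, and the two formulas are the two orthogonal expansions determined by these coefficients. The proof is valid for complex parameters.
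\end{abstract}
\maketitle

\section{Introduction}
The Askey--Wilson polynomials \cite{AW} depend on four parameters. Setting one parameter equal to zero gives the continuous dual $q$-Hahn polynomials, and setting two equal to zero gives the Al-Salam--Chihara polynomials. The main results of Groenevelt's paper \cite{G}, theorems 3.9 and 3.10 there, are two summation formulas that connect these three families with a little $q$-Jacobi function. In both formulas the summand contains one Al-Salam--Chihara polynomial in base $q$ and one in base $q^{-1}$. The purpose of this paper is to prove these two formulas from the standard properties of the Askey--Wilson polynomials.

Identities of this kind are usually found by computing eigenvectors in a tensor product representation in two ways, as in Koelink and Van der Jeugt \cite{KJ} and Groenevelt and Koelink \cite{GK}. In \cite{G} the tensor product of a positive and a negative discrete series representation of $U_q(\mathfrak{su}(1,1))$ is decomposed as a direct integral. A self-adjoint element is then diagonalized on both sides. This needs the orthogonality measures for the $q^{-1}$-Al-Salam--Chihara polynomials and for the little $q$-Jacobi functions, and their discrete parts have to be matched. The overlap coefficients are identified through a limit of a ${}_8\varphi_7$ generating function. We know of no other proof of the two formulas.

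Related identities have been treated analytically. Koelink \cite{K} expands the product of a ${}_2\varphi_1$-series and an Al-Salam--Chihara polynomial by first evaluating an integral, and we follow the same order. Cohl and Groenevelt \cite{CG} study other expansions in Askey--Wilson polynomials with $q^{-1}$-Al-Salam--Chihara polynomials as coefficients. First order relations that shift the Askey--Wilson parameters by $q^{\pm1/2}$ were used systematically by Kalnins and Miller \cite{KM}. The Leibniz rule for the Askey--Wilson operator is used to derive expansion formulas by Ismail, Koelink and Rom\'an \cite{IKR}.

Our proof rests on one cancellation. The continuous dual $q$-Hahn polynomial and the little $q$-Jacobi function in the formulas contain parameters $A$ and $C$ with $AC=q$. Because of this, the Leibniz rule for their product leaves only two terms, and both are products of the same kind. The generating series of these products is therefore reproduced by the Askey--Wilson operator, up to a linear factor and a shift of parameters. Iterating the linear factor produces the polynomial in base $q^{-1}$. One integral remains, and it is the polynomial in base $q$.

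Section \ref{sec2} lists the classical formulas that we quote and derives some elementary relations from them. In section \ref{sec3} we prove the two-term relation, compute the integral, and obtain the summation formulas for complex parameters, theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} restates them in the parameters of \cite{G}, and remark \ref{rem:print} records some corrections to the statements printed there. No result of \cite{G} is used. Its representation theoretic results and the generating function in its last section are not treated here.

\medskip
\emph{Notations.}
We fix $0<q<1$ and follow \cite{GR} for basic hypergeometric series. The base is omitted when it is $q$. Thus $(a)_\infty=\prod_{j\ge0}(1-aq^j)$ and $(a)_k=(a)_\infty/(aq^k)_\infty$ for $k\in\Z$. Several arguments denote a product, and $(a\zz)_k=(az,a/z)_k$. We write
\[
\mu(z)=\tfrac12(z+z^{-1}),\qquad \rho(z)=\max(|z|,|z|^{-1}),\qquad a_\pm=q^{\pm1/2}a,\qquad \C^*=\C\setminus\{0\}.
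\]
The variables $y$ and $z$ are always related by $y=\mu(z)$. Polynomials with a negative index are zero.

\section{Askey--Wilson polynomials and contiguous relations}\label{sec2}
In this section we introduce the functions that occur in the summation formulas. We then derive an integration by parts formula, two contiguous relations and a reflection formula.

\subsection{The polynomials and the little $q$-Jacobi function}
Formulas \eqref{AW}--\eqref{IW} are classical, see \cite{AW} and \cite[\S14.1]{KLS}. The Askey--Wilson polynomials
\begin{equation}\label{AW}
p_n(y;a,b,c,d)=a^{-n}\sum_{k=0}^n\frac{(q^{-n},abcdq^{n-1},a\zz)_k}{(q)_k}\,(abq^k,acq^k,adq^k)_{n-k}\,q^k
\end{equation}
are symmetric polynomials in $a,b,c,d$, of exact degree $n$ in $y$ if $|abcd|<1$. The continuous dual $q$-Hahn and Al-Salam--Chihara polynomials are
\[
P_n(y;a,b,c)=p_n(y;a,b,c,0),\qquad s_n(y;a,b)=p_n(y;a,b,0,0).
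\]
If the denominator has no zeros on the unit circle, we put
\[
\av{f}_{a,b,c,d}=\frac{(q)_\infty}{2\pi}\int_0^\pi f(y)\,\frac{(z^{\pm2})_\infty}{(a\zz,b\zz,c\zz,d\zz)_\infty}\,d\psi,\qquad z=e^{i\psi}.
\]
For complex $a,b,c,d$ of modulus less than $1$,
\begin{equation}\label{orth}
\av{p_np_k}_{a,b,c,d}=\delta_{nk}h_n,\qquad
h_n=\frac{(q,abcdq^{n-1})_n\,(abcdq^{2n})_\infty}{(abq^n,acq^n,adq^n,bcq^n,bdq^n,cdq^n)_\infty}.
\end{equation}
We normalize the Askey--Wilson operator by
\[
(\D f)(y)=\frac{f(\mu(q^{1/2}z))-f(\mu(q^{-1/2}z))}{z-z^{-1}}.
\]
It lowers the degree according to
\begin{equation}\label{lower}
\D p_n(\cdot\,;a,b,c,d)=-q^{-n/2}(1-q^n)(1-abcdq^{n-1})\,p_{n-1}(\cdot\,;a_+,b_+,c_+,d_+).
\end{equation}
The generating function of Ismail and Wilson \cite{IW} is equivalent to
\begin{equation}\label{IW}
p_n(y;a,b,c,d)=\sum_{k=0}^n\frac{(q)_n}{(q)_k(q)_{n-k}}\,(az,bz,cdq^{n-k})_k\,(c/z,d/z,abq^k)_{n-k}\,z^{n-2k}.
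\end{equation}
Since $|(\alpha)_k|\le(-|\alpha|)_\infty$ for $k\geq0$, this shows that
\begin{equation}\label{bound}
p_n(y;a,b,c,d)=O\big(n\rho(z)^n\big),\qquad n\to\infty,
\end{equation}
locally uniformly in $(z,a,b,c,d)\in\C^*\times\C^4$. For the Al-Salam--Chihara polynomials in base $q^{-1}$ we only need the generating function, see \cite[eq.(3.70)]{AI} or \cite[\S2.1]{CG},
\begin{equation}\label{genASC}
\sum_{n=0}^\infty q^{\binom n2}s_n(\mu(v);\alpha,\beta|q^{-1})\frac{(-t)^n}{(q)_n}=\frac{(tv,t/v)_\infty}{(\alpha t,\beta t)_\infty}.
\end{equation}

We use the little $q$-Jacobi function in the normalization
\begin{equation}\label{Psi1}
\Psi(y;a,b,c)=(ab,ac)_\infty\ph22{az,a/z}{ab,ac}{q,bc}
=\sum_{k=0}^\infty\frac{(-bc)^kq^{\binom k2}}{(q)_k}(a\zz)_k(abq^k,acq^k)_\infty,
\end{equation}
which is entire in $y,a,b,c$. Jackson's transformation \cite[eq.(III.4)]{GR} states that
\begin{equation}\label{Psi2}
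\Psi(y;a,b,c)=(c/z)_\infty\sum_{k=0}^\infty\frac{(az,bz)_k(abq^k)_\infty}{(q)_k}\Big(\frac cz\Big)^k,\qquad |c|<|z|.
\end{equation}
The only summations we need are the $q$-binomial theorem and the ${}_1\varphi_1$-sum \cite[eqs.(II.3), (II.5)]{GR},
\begin{equation}\label{sums}
\sum_{n=0}^\infty\frac{(\alpha)_n}{(q)_n}t^n=\frac{(\alpha t)_\infty}{(t)_\infty},\qquad
\ph11{\alpha}{\beta}{q,\frac\beta\alpha}=\frac{(\beta/\alpha)_\infty}{(\beta)_\infty}.
\end{equation}

\subsection{Elementary relations}
The first relation is the well-known integrated form of the Rodrigues formula, cf.\ \cite[Ch.~16]{I}.

\begin{prop}\label{prop:parts}
If $|a|,|b|,|c|,|d|<1$ and $f$ is entire, then
\[
\av{p_p(\cdot\,;a,b,c,d)\,f}_{a,b,c,d}=(-1)^pq^{p(p+1)/4}\,\av{\D^pf}_{aq^{p/2},\,bq^{p/2},\,cq^{p/2},\,dq^{p/2}}.
\]
\end{prop}
\begin{proof}
For $f=p_k$ both sides equal $\delta_{kp}h_p$, by \eqref{orth} and \eqref{lower}. So the formula holds for polynomials. The operator $\D$ preserves entire functions and, by the maximum principle, locally uniform convergence. Hence we may approximate $f$ by its Taylor polynomials.
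\end{proof}

\begin{prop}\label{prop:contig}
We have
\begin{align}
P_n(\mu(q^{1/2}z);a,b,c)&=q^{-n/2}\big[P_n(y;a_-,b_+,c_+)-(1-q^n)(z-a_-)P_{n-1}(y;a_+,b_+,c_+)\big],\label{contP}\\
\Psi(\mu(q^{1/2}z);a,b,c)&=\Psi(y;a_+,b_+,c_-)-ab(1-c_-/z)\,\Psi(y;a_+,b_+,c_+).\label{contPsi}
\end{align}
\end{prop}
\begin{proof}
Write the left hand side of \eqref{contP} by \eqref{AW} with $d=0$, and insert
\[
(a_+z,a_-/z)_k=(a_-\zz)_k+a_-(1-q^k)(z-a_-)(a_+\zz)_{k-1}.
\]
The two resulting sums are the two terms on the right, the second after the shift $k\mapsto k+1$. For \eqref{contPsi} take $c$ small, write the left hand side by \eqref{Psi2}, and insert
\[
(abq^k)_\infty=(a_+b_+q^k)_\infty-abq^k(a_+b_+q^k)_\infty.
\]
Again the two sums are the two terms on the right. Both sides are entire in $c$.
\end{proof}

The next formula also occurs in the proof of \cite[Thm.~3.9]{G}. For $m\in\Z$ and $c\neq0$ put
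\[
\ga_m=(-c)^{-m}q^{m(m+1)/2}.
\]
\begin{prop}\label{prop:refl}
For integers $n,m$ with $n\ge0$ and $n+m\ge0$,
\begin{equation}\label{refl}
P_{n+m}(y;cq^{-m},q/c,d)=\ga_m\,(cq^{-m}\zz)_m\,P_n(y;q^{1+m}/c,c,d).
\end{equation}
\end{prop}
\begin{proof}
Using \eqref{AW} with $c$ as the first parameter gives
\[
\frac{P_n(y;q^{1+m}/c,c,d)}{(q)_n(q)_{n+m}}=\sum_{j=\max(0,-m)}^n
\frac{(-1)^jc^{-n}q^{j(j+1)/2-nj}\,(c\zz)_j(cdq^j)_{n-j}}{(q)_j(q)_{j+m}(q)_{n-j}}.
\]
The substitution $(c,m,n,j)\mapsto(cq^{-m},-m,n+m,j+m)$ multiplies every term by $\ga_m(cq^{-m}\zz)_m$.
\end{proof}

\section{Expansion coefficients}\label{sec3}
In this section we compute the Askey--Wilson coefficients of the product of $P_n$ and $\Psi$, and we deduce the summation formulas. From now on $\si,u,c,d\in\C^*$, and
\[
a=\si u,\qquad b=\si/u,\qquad x=\mu(u),\qquad p_p(y)=p_p(y;a,b,c,d).
\]
A superscript $+$ means that $(\si,c,d)$ is replaced by $(\si_+,c_+,d_+)$, with $u$ fixed. This multiplies each of $a,b,c,d$ by $q^{1/2}$.

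\subsection{A two-term relation}
For $N,n\in\Z_{\geq0}$ define the entire function
\begin{equation}\label{defG}
G_{N,n}(y)=\si^{-N}\ga_m\,P_n(y;q^{1+m}/c,c,d)\,\Psi(y;a,b,cq^{-m}),\qquad m=N-n,
\end{equation}
and put $G_{N,-1}=0$.

\begin{prop}\label{prop:key}
$\D G_{N,n}=c_-\big[(1-q^n)\,G^+_{N,n-1}-ab\,G^+_{N,n}\big]$.
\end{prop}
\begin{proof}
Let $A=q^{1+m}/c$, $C=cq^{-m}$, $f=P_n(\cdot\,;A,c,d)$ and $g=\Psi(\cdot\,;a,b,C)$. Subtracting from \eqref{contP} and \eqref{contPsi} the same relations with $z$ replaced by $1/z$, we get
\[
\D f=-q^{-n/2}(1-q^n)P_{n-1}(\cdot\,;A_+,c_+,d_+),\qquad \D g=-abC_-\Psi(\cdot\,;a_+,b_+,C_+).
\]
So \eqref{contP}, and \eqref{contPsi} with $z$ replaced by $1/z$, can be written as
\begin{align*}
f(\mu(q^{1/2}z))&=q^{-n/2}P_n(y;A_-,c_+,d_+)+(z-A_-)\,\D f(y),\\
g(\mu(q^{-1/2}z))&=\Psi(y;a_+,b_+,C_-)-(z-1/C_-)\,\D g(y).
\end{align*}
We insert this in the Leibniz rule
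\[
\D(fg)(y)=f(\mu(q^{1/2}z))\,\D g(y)+g(\mu(q^{-1/2}z))\,\D f(y).
\]
Since $A_-C_-=1$, the terms containing $\D f\,\D g$ cancel, and
\[
\begin{split}
\D(fg)=-q^{-n/2}\big[&abC_-\,P_n(\cdot\,;A_-,c_+,d_+)\Psi(\cdot\,;a_+,b_+,C_+)\\
&+(1-q^n)\,P_{n-1}(\cdot\,;A_+,c_+,d_+)\Psi(\cdot\,;a_+,b_+,C_-)\big].
\end{split}
\]
By \eqref{defG}, multiplication by $\si^{-N}\ga_m$ turns the two products $P\Psi$ on the right into $q^{n/2+m}G^+_{N,n}$ and $-c_-q^{n/2}G^+_{N,n-1}$, respectively.
\end{proof}

\subsection{The product formula}
Choose $\la$ with $\la^2=qcd/(ab)$. The two Al-Salam--Chihara polynomials in the summation formulas are
\begin{align*}
S_N(p)&=s_N\big(x;\,d\si q^p,\,q^{1-p}/(c\si)\big),\\
R_n(p)&=(-\la)^nq^{\binom n2}\,s_n\big(\mu(cdq^p/\la);\,q/(ab\la),\,1/\la\,\big|\,q^{-1}\big).
\end{align*}
By \eqref{genASC} with $t$ replaced by $\la t$,
\begin{equation}\label{genR}
\sum_{n=0}^\infty R_n(p)\frac{t^n}{(q)_n}=\big(q^{1-p}t/(ab)\big)_p\,\frac{(cdq^pt)_\infty}{(t)_\infty}.
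\end{equation}
In particular $R_n(p)$ does not depend on the choice of $\la$.

\begin{prop}\label{prop:int}
For $|a|,|b|,|c|,|d|<1$ and $N,n,p\in\Z_{\geq0}$,
\begin{equation}\label{int}
\av{p_p\,G_{N,n}}_{a,b,c,d}=\frac{(abc)^pq^{p(p-1)}}{(adq^p,bdq^p,cdq^p)_\infty}\,S_N(p)\,R_n(p).
\end{equation}
\end{prop}
\begin{proof}
We begin with $p=0$. A factor $(a\zz)_k$ in the integrand replaces $a$ by $aq^k$ in the weight. So integrating \eqref{Psi1} termwise, with the value of $h_0$ and then \eqref{sums}, gives
\begin{equation}\label{intPsi}
\av{\Psi(\cdot\,;a,b,c)}_{a,b,c,d}=\frac{(abcd)_\infty}{(ad,bc,bd,cd)_\infty}\ph11{ad}{abcd}{q,bc}=\frac1{(ad,bd,cd)_\infty}.
\end{equation}
Let $C=cq^{-m}$, $m=N-n$, and suppose for the moment that $|C|<1$. By \eqref{refl} and $(C\zz)_\infty=(C\zz)_m(c\zz)_\infty$,
\[
\av{G_{N,n}}_{a,b,c,d}=\si^{-N}\av{P_N(\cdot\,;d,C,q/c)\,\Psi(\cdot\,;a,b,C)}_{a,b,C,d}.
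\]
Expand $P_N$ in the polynomials $(d\zz)_k$ by \eqref{AW}, and apply \eqref{intPsi} with $(c,d)$ replaced by $(C,dq^k)$. Since $Cdq^N=cdq^n$, the result is
\begin{equation}\label{int0}
\begin{split}
\av{G_{N,n}}_{a,b,c,d}&=\frac{(d\si)^{-N}}{(ad,bd,cdq^n)_\infty}\sum_{k=0}^N\frac{(q^{-N},ad,bd)_k}{(q)_k}(q^{1+k}d/c)_{N-k}\,q^k\\
&=\frac{s_N(x;d\si,q/(c\si))}{(ad,bd,cdq^n)_\infty}.
\end{split}
\end{equation}
The last step is \eqref{AW} again, as $(ad,bd)_k=(d\si u^{\pm1})_k$. Both sides of \eqref{int0} are holomorphic in $0<|c|<1$, so the condition $|C|<1$ can be dropped.

For general $p$ we fix $N$ and form the formal power series $\G=\sum_{n\geq0}G_{N,n}t^n/(q)_n$. We let $\D$ and the integrals act on its coefficients. Proposition \ref{prop:key} says that
\[
\D\G=c_-(t-ab)\,\G^+,
\]
and \eqref{int0} together with the $q$-binomial theorem says that
\begin{equation}\label{intG}
\av{\G}_{a,b,c,d}=\frac{s_N(x;d\si,q/(c\si))}{(ad,bd,cd)_\infty}\,\frac{(cdt)_\infty}{(t)_\infty}.
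\end{equation}
Hence $\D^p\G=c^pq^{p(p-3)/4}\prod_{j=0}^{p-1}(t-abq^j)\cdot\G^{(p)}$, where $\G^{(p)}$ is $\G$ with $\si,c,d$ multiplied by $q^{p/2}$. Now proposition \ref{prop:parts}, and \eqref{intG} for these shifted parameters, give
\[
\av{p_p\,\G}_{a,b,c,d}=c^pq^{\binom p2}\prod_{j=0}^{p-1}(abq^j-t)\cdot\frac{S_N(p)}{(adq^p,bdq^p,cdq^p)_\infty}\,\frac{(cdq^pt)_\infty}{(t)_\infty}.
\]
The finite product equals $(ab)^pq^{\binom p2}(q^{1-p}t/(ab))_p$. Comparison with \eqref{genR} proves \eqref{int}.
\end{proof}

\subsection{The two expansions}
The integral \eqref{int} is a coefficient with respect to the polynomials $P_n$, and also a coefficient with respect to the polynomials $p_p$. Each reading gives a summation formula. In both cases we use the following consequence of the Weierstrass approximation theorem: a continuous function on $[0,\pi]$ that is orthogonal to all polynomials in $\cos\psi$ is zero.

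\begin{thm}\label{thm1}
Let $m\in\Z$, $p\in\Z_{\geq0}$ and $\si,u,c,d,z\in\C^*$ with $|\si|\rho(u)\rho(z)<1$. Then
\begin{equation}\label{sum1}
\begin{split}
\sum_{n=\max(0,-m)}^\infty&\frac{(q^{1+n+m},q^{1+n+m}d/c,cdq^n)_\infty}{(q)_n}\,\si^n\,S_{n+m}(p)\,R_n(p)\,P_n(y;q^{1+m}/c,c,d)\\
&=\frac{\ga_m\,(adq^p,bdq^p,cdq^p,q^{1+m}\zz/c)_\infty}{\si^m(abc)^pq^{p(p-1)}\,(a\zz,b\zz)_\infty}\;p_p(y)\,\Psi(y;a,b,cq^{-m}).
\end{split}
\end{equation}
The series converges absolutely and locally uniformly.
\end{thm}
\begin{proof}
By \eqref{genR} and the $q$-binomial theorem, $R_n(p)$ is bounded as $n\to\infty$. So by \eqref{bound} the terms are $O\big(n^2(|\si|\rho(u)\rho(z))^n\big)$, locally uniformly. Both sides are therefore holomorphic on the given domain, which is connected. By the identity theorem, first in $z$ and then in all variables, we may assume that $|z|=1$, $|a|,|b|,|d|<1$ and $q<|c|<1$.

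Put $A=q^{1+m}/c$, $C=cq^{-m}$ and $P_n=P_n(\cdot\,;A,c,d)$. For $n,k\geq\max(0,-m)$ we have
\begin{equation}\label{orthP}
\av{P_nP_k}_{A,c,d,0}=\frac{\delta_{nk}\,(q)_\infty}{(q^{1+n},q^{1+n+m},q^{1+n+m}d/c,cdq^n)_\infty}.
\end{equation}
For $m\geq0$ this is \eqref{orth}. For $m<0$ it is \eqref{orth} for the parameters $C,q/c,d,0$ and the degrees $n+m$, $k+m$. Indeed, the two integrands coincide by \eqref{refl} and
\[
(C\zz,q\zz/c)_\infty=\big[\ga_m(C\zz)_m\big]^2\,(A\zz,c\zz)_\infty.
\]

Multiply both sides of \eqref{sum1} by $P_k$ and apply $\av{\,\cdot\,}_{A,c,d,0}$. By \eqref{orthP} the left hand side gives $\si^kS_{k+m}(p)R_k(p)$. On the right hand side the factor $(A\zz)_\infty/(a\zz,b\zz)_\infty$ turns the weight into the one with parameters $a,b,c,d$, and \eqref{int} gives the same value. The $P_k$ with $k\geq\max(0,-m)$ span $\C[y]$ if $m\geq0$. If $m<0$ they span $(c\zz)_{-m}\,\C[y]$, by \eqref{refl}. Neither the weight nor $(c\zz)_{-m}$ vanishes for $0<\psi<\pi$, so the two sides of \eqref{sum1} are equal.
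\end{proof}

\begin{thm}\label{thm2}
Let $n,m$ be integers with $n\geq0$ and $n+m\geq0$, and let $\si,u,c,d,z\in\C^*$ with $(abcd)_\infty\neq0$. Then
\begin{equation}\label{sum2}
\begin{split}
\sum_{p=0}^\infty&\frac{(abq^p,acq^p,bcq^p)_\infty\,(abc)^pq^{p(p-1)}}{(q,abcdq^{p-1})_p\,(abcdq^{2p})_\infty}\,S_{n+m}(p)\,R_n(p)\,p_p(y)\\
&=\si^{-n-m}\ga_m\,P_n(y;q^{1+m}/c,c,d)\,\Psi(y;a,b,cq^{-m}).
\end{split}
\end{equation}
The series converges absolutely and locally uniformly.
\end{thm}
\begin{proof}
For fixed $n$ and $m$, the product $S_{n+m}(p)R_n(p)$ is a Laurent polynomial in $q^p$. So by \eqref{bound} the terms are $O(K^pq^{p^2})$ on each compact subset of the given domain, for some constant $K$. Both sides are holomorphic on this connected domain, and as before we may assume that $|z|=1$ and $|a|,|b|,|c|,|d|<1$. The right hand side is $G_{n+m,n}$. By \eqref{int}, the coefficient of $p_p$ on the left is $\av{p_pG_{n+m,n}}_{a,b,c,d}/h_p$. Hence the difference of the two sides is orthogonal to every $p_p$, and it vanishes.
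\end{proof}

\subsection{The original parameters}
It remains to write the results in the form given in \cite{G}. Let $k_1,k_2>0$, $m\in\Z$, $\te,\psi\in\R$, and $s\in\R$ with $|s|\geq q^{-1}$. We now display the base, and abbreviate
\begin{align*}
T_{n,p}&=s_{n+m}(\cos\te;sq^{2k_1-2k_2-2p},q^{2k_1+2k_2+2p}/s\,|\,q^2)\\
&\qquad\times s_n(\mu(q^{2k_2+2p}/s);sq^{-2k_2},q^{-2k_2}/s\,|\,q^{-2}),\\
\mathsf P_n&=P_n(\cos\psi;q^{2k_1-2k_2+2m+1},q^{2k_1+2k_2-1},q^{2k_2-2k_1+1}\,|\,q^2),\\
\mathsf p_p&=p_p(\cos\psi;qe^{i\te}/s,qe^{-i\te}/s,q^{2k_2-2k_1+1},q^{2k_1+2k_2-1}\,|\,q^2),\\
\Phi&=\ph22{qe^{i(\te-\psi)}/s,\ qe^{i(\te+\psi)}/s}{q^2/s^2,\ q^{2k_2-2k_1-2m+2}e^{i\te}/s}{q^2,\ q^{2k_2-2k_1-2m+2}e^{-i\te}/s},\\
E_{n,p}&=\frac{(-1)^{n+m}q^{n(2k_2+1)+n(n-1)-m(m-1)+2p(p-1)}}{(q^{2k_2-2k_1-2m+2}e^{i\te}/s;q^2)_\infty}\,
(sq^{2k_1-2k_2})^{-m}\,(q^{2k_2-2k_1+3}/s^2)^p.
\end{align*}

\begin{thm}[{\cite[Thms.~3.9 and 3.10]{G}}]\label{thm3}
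Assume that no denominator vanishes. For $p\in\Z_{\geq0}$ we have $\sum_{n=0}^\infty c_nT_{n,p}\mathsf P_n=\mathsf p_p\Phi$, where
\[
\begin{split}
c_n=E_{n,p}\,&\frac{(q^{2+2m+2n},q^{4k_1+2m+2n};q^2)_\infty\,(q^{4k_2};q^2)_p}{(q^2,q^{4k_2};q^2)_n\,(q^2/s^2;q^2)_\infty}\\
&\times\left|\frac{(qe^{i(\psi+\te)}/s,qe^{i(\psi-\te)}/s;q^2)_\infty}{(q^{2k_1+2k_2+2p}e^{i\te}/s,q^{2k_1-2k_2+2m+1}e^{i\psi};q^2)_\infty}\right|^2.
\end{split}
\]
For $n\geq\max(0,-m)$ we have $\sum_{p=0}^\infty c'_pT_{n,p}\mathsf p_p=\mathsf P_n\Phi$, where
\[
c'_p=E_{n,p}\,\frac{(q^{4k_2+2}/s^2;q^2)_{2p}\,\big|(q^{2k_2-2k_1+2p+2}e^{i\te}/s;q^2)_\infty\big|^2}{(q^2,q^2/s^2,q^{4k_2+2p}/s^2;q^2)_p\,(q^{4k_2+2}/s^2;q^2)_\infty}.
\]
\end{thm}
\begin{proof}
Use theorems \ref{thm1} and \ref{thm2} in base $q^2$ with
\[
u=e^{i\te},\quad z=e^{i\psi},\quad \si=q/s,\quad c=q^{2k_2-2k_1+1},\quad d=q^{2k_1+2k_2-1},\quad \la=sq^{2k_2}.
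\]
Their hypotheses hold, because $|\si|\leq q^2$ and $0<abcd=q^{4k_2+2}/s^2<1$. We have
\[
\Psi(y;a,b,cq^{-2m})=(ab,acq^{-2m};q^2)_\infty\,\Phi,\qquad S_{n+m}(p)R_n(p)=(-\la)^nq^{n(n-1)}\,T_{n,p},
\]
and
\[
E_{n,p}=\frac{(-c)^mq^{-m(m+1)}\,\si^{n+m}\,(-\la)^nq^{n(n-1)}\,(abc)^pq^{2p(p-1)}}{(acq^{-2m};q^2)_\infty}.
\]
Solving \eqref{sum1} for $\mathsf p_p\Phi$ and \eqref{sum2} for $\mathsf P_n\Phi$ gives the two formulas.
\end{proof}

\begin{rem}\label{rem:print}
The following comparison is with the arXiv version of \cite{G}.

(i) Both coefficients contain the same factor $E_{n,p}$, because both come from \eqref{int}. In \cite{G} the first formula is printed with $(sq^{2k_1-2k_2-2})^{-m}$ in place of $(sq^{2k_1-2k_2})^{-m}$, and the second with $(q^{2k_2-2k_1-3}/s^2)^p$ in place of $(q^{2k_2-2k_1+3}/s^2)^p$. These are misprints. In each case the other formula in \cite{G} has the factor given here. We have also corrected $2k$ to $2k_2$ in the first formula and $2k_1-2k_1$ to $2k_2-2k_1$ in the second.

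(ii) The condition $n+m\geq0$ in the second formula is implicit in \cite{G}, where $n+m$ labels a basis vector. It cannot be omitted: for $n=0$ and $m=-1$ every $T_{n,p}$ is zero, while the right hand side is $\Phi$.

(iii) Proposition \ref{prop:int} corresponds to \cite[Prop.~3.7]{G} when there are no discrete mass points. The case distinctions for such points are not needed here, because the summation formulas are holomorphic in the parameters. In particular, theorem \ref{thm3} requires no condition on $k_1-k_2$ or $k_1+k_2$, and theorem \ref{thm2} holds for all complex $x$ and $y$.
\end{rem}

\end{document}
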